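\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{property}{Property}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\err{{\sf err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Clustering by Hill-Climbing:\\ Sharp Rates and the Consistency of Quick Shift}
\author{Claude}
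\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the proportion of a population that a hill-climbing algorithm sends to the wrong mode, assuming only that its shifts follow the gradient on average. The bound is linear in the error of the algorithm for Morse--Smale densities and polynomial for Morse densities, and neither statement can be improved. We then prove that Quick Shift is consistent on the entire basins of attraction, in every dimension, which answers a question of Arias-Castro and Qiao. Given the density and $n$ observations, its error is of exact order $n^{-1/(2d)}$ for multimodal Morse--Smale densities with a separating saddle in dimension $d\ge2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A density $f$ on $\R^d$ comes with a natural partition of the population. Following Fukunaga and Hostetler \cite{FH}, one lets each point $x$ move along
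\begin{equation}\label{flow}
\gamma_x(0)=x;\qquad \dot\gamma_x(t)=\nabla f(\gamma_x(t)),
\end{equation}
and groups the points that arrive at the same mode. Algorithms for computing this partition replace the flow with a sequence of short uphill moves. They include Euler Shift and Mean Shift \cite{FH,Cheng}, Max Slope Shift \cite{KNF}, and Max Shift \cite{CGOS}. Another is the \emph{Quick Shift} of Vedaldi and Soatto \cite{VS}, which is also the linking rule of density peak clustering \cite{RL}. Given a sample $\cY$ and a function $g$, standing for $f$ or an estimate of it, Quick Shift iterates
\begin{equation}\label{quick}
x_{k+1}\in\argmin\big\{\|y-x_k\| : y\in\cY,\ \|y-x_k\|\le\eps,\ g(y)>g(x_k)\big\},
\end{equation}
and halts when this set is empty.

Arias-Castro and Qiao \cite{AQ} gave a unified theory for the first group of algorithms. Their main theorem says that if \emph{every} shift is short and nearly parallel to the gradient, and modes attract their neighbors, then the misclustered proportion tends to zero with the step size. It gives no rate. It also does not apply to Quick Shift, whose shifts point in all uphill directions however large the sample is. Whether Quick Shift is consistent on the entire basins of attraction is left as an open problem in \cite[Sec 6]{AQ}.

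Some progress has been made on both fronts. Error bounds for a single gradient line are in \cite{AMP}, and risk bounds for mode clustering are in \cite{ACSW}. Chen, Genovese and Wasserman \cite{CGW} show that the basin boundaries move by $O(\|\nabla g-\nabla f\|_\infty)$ when $f$ is replaced with $g$. That result concerns exact flows and perturbations that are small up to third derivatives. It also requires the Hessian of $f$ to be positive definite in the directions normal to the boundary, all along the boundary. For Quick Shift, the guarantees in \cite{Jiang,JJK} concern modes, cluster trees, and regions around modes that are enclosed by a drop in density. Very recently, Zhang and Chen \cite{ZC} obtained consistency, with rates, for a modified algorithm that takes a gradient step before each neighbor search. They note that the paths of the original algorithm remain poorly understood.

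In this paper we require only that the shifts follow the gradient \emph{on average}, up to an error $\delta$. Our results, stated within any fixed upper level set of $f$, are as follows.
\begin{itemize}
\item Under the assumptions on $f$ made in \cite{AQ}, the misclustered proportion is $O(\delta^\alpha)$ for some $\alpha>0$. If the flow is Morse--Smale, which is the generic case, it is $O(\delta)$ (Theorem~\ref{thm:proto}). The linear rate is optimal, and without the Morse--Smale condition no exponent works for all densities (Proposition~\ref{prop:example}).
\item For five standard algorithms, $\delta$ is of the order of the step size plus the error in the density and its gradient. This gives the statistical rate $(\log n/n)^{(\beta-1)/(2\beta+d)}$ for $\beta$ times differentiable Morse--Smale densities. For $\beta\ge3$ and $d\ge2$, no method attains a better exponent for all such densities (Section~\ref{sec:methods}).
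\item Quick Shift is consistent on the entire basins of attraction, including when the density is estimated from the same sample (Theorem~\ref{thm:qsmethod}). With the true density, its error is of exact order $n^{-1/(2d)}$ in the Morse--Smale case, as soon as a saddle separates two clusters (Theorem~\ref{thm:qsalgo}). For the same-sample estimate our exponent is not sharp.
\end{itemize}

Several of our tools are borrowed. Comparing a noisy sequence with a flow over bounded time windows is the ODE method of stochastic approximation \cite{Benaim}. The linear stability of the basins is close in spirit to Pilyugin's Lipschitz shadowing theorem \cite{Pilyugin}, although we give a direct proof. At the scale of the spacings between observations, Quick Shift resembles the directed spanning forest of Baccelli and Bordenave \cite{BB}. The idea of cutting paths of that forest at renewal times, so that symmetry centers the increments, comes from that literature; see \cite{CSST} in the plane and \cite{GS}, on the radial spanning tree, in all dimensions. Related navigations on inhomogeneous point processes are studied in \cite{BM,HJKP}. Here the level sets are curved, may come close to saddles, and may depend on the data, so we build the renewal structure from scratch.

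Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:algorithms} treats a prototype and then specific algorithms, and Section~\ref{sec:methods} treats the corresponding methods. As in \cite{AQ}, an \emph{algorithm} is given a function, while a \emph{method} estimates it from data. Section~\ref{sec:quick} is devoted to Quick Shift and Section~\ref{sec:discussion} to open problems. Three lemmas on the gradient flow are proved in the Appendix.

\section{Setting}\label{sec:setting}

\subsection{The density $f$}

We make the following standing assumptions, which are implied by those of \cite{AQ}.
\begin{itemize}
\item $f(x)\to0$ as $\|x\|\to\infty$.
\item $f$ is $C^2$, and $f,\nabla f,\nabla^2f$ are uniformly continuous and bounded in norm by $\kappa_0,\kappa_1,\kappa_2$.
\item $\nabla^2f$ is invertible at each critical point where $f>0$.
\end{itemize}
For $s>0$, the set $\cU_s:=\{f\ge s\}$ is compact and contains finitely many critical points. We fix a level $0<s<\sup f$ throughout. Positive constants $c,C$ may depend on $f$, $s$, $d$ and other parameters declared fixed, and may change from line to line. For a $C^1$ function $g$, let
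\[
\eta(g):=\sup_{x\in\cU_{s/4}}\max\big\{|g(x)-f(x)|,\ \|\nabla g(x)-\nabla f(x)\|\big\}.
\]

\subsection{Gradient lines and gradient flow}

Let $\phi_t(x):=\gamma_x(t)$, $t\in\R$. Each $\phi_t$ is a $C^1$ diffeomorphism with Lipschitz constant at most $e^{\kappa_2|t|}$, and $\phi_t'$ denotes its Jacobian matrix. If $f(x)>0$, then $\gamma_x(t)$ converges to a critical point $\gamma_x(\infty)$. Along $\gamma_x$ we consider the linearized equation and its adjoint,
\begin{equation}\label{linear}
\dot v=\nabla^2f(\gamma_x(t))\,v,\qquad \dot\xi=-\nabla^2f(\gamma_x(t))\,\xi,
\end{equation}
for which $\ip{\xi(t)}{v(t)}$ is constant. For a critical point $q$ with $f(q)>0$, let $W^s(q)$ and $W^u(q)$ be the sets of points that converge to $q$ as $t\to+\infty$ and $t\to-\infty$. Let $E^s$ and $E^u$ be the negative and positive spectral subspaces of $\nabla^2f(q)$. The following facts are standard; see, e.g., \cite[Sec 1]{AM}.

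\begin{lemma}\label{lem:standard}
The set $W^s(q)$ is a $C^1$ submanifold tangent to $E^s$ at $q$. The points near $q$ whose forward orbit stays in a given small ball around $q$ form a $C^1$ graph over $E^s$, the local stable manifold. Moreover, for $x\in W^s(q)$:

(a) $v$ is bounded on $[0,\infty)$ if and only if $v(0)\in T_xW^s(q)$;

(b) $\xi$ is bounded on $[0,\infty)$ if and only if $\xi(0)\perp T_xW^s(q)$, and then $\xi(t)\to0$;

(c) if $E$ is a complement of $T_xW^s(q)$, then $\phi'_t(x)E\to E^u$ as $t\to\infty$.

\noindent The same holds for $W^u(q)$ with time reversed.
\end{lemma}

We call $f$ \emph{Morse--Smale} if $T_xW^u(p)+T_xW^s(q)=\R^d$ whenever $x\in W^u(p)\cap W^s(q)$. A \emph{separating saddle} is a critical point $q$ with $f(q)>s$ and $\dim E^u=1$ such that the two halves of $W^u(q)$ end at different modes.

\subsection{Basins and their boundary}

Let $\cA$ be the union of the basins of attraction of the modes, which are open and disjoint. Let $\cB:=\R^d\setminus\cA$ and $D(x):=\dist(x,\cB)$. Both $\cA$ and $\cB$ are invariant under the flow. Fix $\rho_*,\lambda_*>0$ such that, for each mode $x_*\in\cU_s$, the ball $\bar B(x_*,\rho_*)$ lies in $\cU_{s/2}$ and $\nabla^2f\preceq-\lambda_*I$ on it. The flow contracts this ball toward $x_*$ at rate $\lambda_*$. Let $T_*(x)$ be the first time that $\gamma_x$ is in one of these balls.

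\begin{lemma}\label{lem:time}
For all $t\ge0$, $\vol\{x\in\cU_s:T_*(x)>t\}\le Ce^{-ct}$.
\end{lemma}

\begin{lemma}\label{lem:repel}
If $f$ is Morse--Smale, there are $T>0$ and $r\in(0,1)$ such that $D(\phi_T(x))\ge\min\{2D(x),r\}$ for all $x\in\cU_s$.
\end{lemma}

\begin{lemma}\label{lem:tube}
Suppose $f$ is Morse--Smale. (a) Near a critical point $q\in\cU_s$ with $\dim E^u=1$, the set $\cB$ coincides with the local stable manifold of $q$. (b) For all $\delta>0$, $\vol\{x\in\cU_s:D(x)\le\delta\}\le C\delta$.
\end{lemma}

Lemma~\ref{lem:repel} takes the place of the Hessian condition of \cite{CGW}: the boundary need not repel at each instant, because it always repels in the long run.

\subsection{The clustering error}

An algorithm started at $x_0$ produces a sequence $(x_k)$, whose last term is repeated if the algorithm halts. We say that $x_0\in\cU_s$ is \emph{clustered correctly} if $x_0\in\cA$ and $x_k\in B(\gamma_{x_0}(\infty),\rho_*)$ for all large $k$. The error is
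\[
\err:=\int_{\cU_s}\P(x\text{ is not clustered correctly})\,f(x)\,dx,
\]
where $\P$ accounts for the sample, if there is one. The points left out have probability $\int_{\{f<s\}}f$, which tends to zero with $s$.

\section{Rates: Algorithms}\label{sec:algorithms}

\subsection{Prototype}

Our prototype is described by two properties.

\begin{property}[\emph{The sequence is $\delta$-aligned}]\label{p:align}
There is a measurable function $x(\cdot)$ on $[0,\infty)$, whose values are terms of the sequence, such that $x(0)=x_0$ and
\begin{equation}\label{align}
\Big\|x(t)-x_0-\int_0^t\nabla f(x(u))\,du\Big\|\le\delta(1+t),\qquad\text{for all }t\ge0.
\end{equation}
\end{property}

\begin{property}[\emph{Modes are traps}]\label{p:trap}
For a fixed $\rho\in(0,\rho_*]$, a sequence that enters $B(x_*,\rho)$, where $x_*\in\cU_s$ is a mode, stays in $B(x_*,\rho_*)$ from some index on.
\end{property}

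Property~\ref{p:align} does not restrict the direction of any one shift, and it is inherited from any subsequence that starts at $x_0$.

\begin{theorem}\label{thm:proto}
There are $\alpha\in(0,1]$, $\delta_0>0$, and measurable sets $\Omega_\delta$, $0<\delta\le\delta_0$, increasing to $\cU_s\cap\cA$ as $\delta\downarrow0$, with the following properties.

(a) Every $\delta$-aligned sequence started at $x_0\in\Omega_\delta$ enters $B(\gamma_{x_0}(\infty),\rho)$, and so clusters $x_0$ correctly if it has Property~\ref{p:trap}. Moreover,
\[
\vol(\cU_s\setminus\Omega_\delta)\le C\delta^\alpha.
\]

(b) If $f$ is Morse--Smale, one can take $\alpha=1$ and $\Omega_\delta=\{x\in\cU_s:D(x)\ge C\delta\}$.
\end{theorem}

\begin{proof}
Subtracting \eqref{align} at two times and applying Gr\"onwall's inequality gives
\begin{equation}\label{gronwall}
\|x(t)-\phi_{t-u}(x(u))\|\le2\delta(1+t)e^{\kappa_2(t-u)},\qquad0\le u\le t.
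\end{equation}

(a) Let $t_\delta:=\log(1/\delta)/(2\kappa_2)$ and $\Omega_\delta:=\{x\in\cU_s:T_*(x)\le t_\delta\}$. The volume bound is Lemma~\ref{lem:time}. If $x_0\in\Omega_\delta$, then at time $t=t_\delta+\lambda_*^{-1}\log(2\rho_*/\rho)$ the point $\phi_t(x_0)$ is within $\rho/2$ of its mode. By \eqref{gronwall}, $\|x(t)-\phi_t(x_0)\|\le C\delta^{1/2}\log(1/\delta)$, which is less than $\rho/2$ when $\delta_0$ is small.

(b) The volume bound is Lemma~\ref{lem:tube}. Lowering $s$ slightly, we may assume that it is a regular value. With $T,r$ as in Lemma~\ref{lem:repel}, the set $\phi_T(\cU_s)$ is then at a positive distance from the complement of $\cU_s$. Let $y_i:=x(iT)$ and $m:=\lceil\log_2(1/\delta)\rceil$. By \eqref{gronwall},
\[
\|y_{i+1}-\phi_T(y_i)\|\le e_i:=C_1\delta(i+1).
\]
When $\delta_0$ is small, $e_i\le r/2$ and $y_i\in\cU_s$ for all $i\le m$. Put $D_i:=2^i\delta+C_1\delta(i+2)$, so that $2D_i-e_i=D_{i+1}$, and suppose that $D(x_0)\ge D_0=(1+2C_1)\delta$.

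We claim that, for $i\le m$, the point $y_i$ is in the basin of $x_0$ and $D(y_i)\ge\min\{D_i,r/2\}$. If this holds at $i$, then $D(\phi_T(y_i))\ge\min\{2D_i,r\}>e_i$. Hence the segment from $\phi_T(y_i)$ to $y_{i+1}$ avoids $\cB$, so its ends are in the same basin, and $D(y_{i+1})\ge\min\{D_{i+1},r/2\}$. This proves the claim.

In particular $y_m$ belongs to $\{x\in\cU_s:D(x)\ge r/2\}$, a compact subset of $\cA$. There is a fixed time $T'$ after which the flow has brought every point of this set within $\rho/2$ of its mode. By \eqref{gronwall}, $x(mT+T')$ is within $C\delta\log(1/\delta)<\rho/2$ of $\phi_{T'}(y_m)$.
\end{proof}

From now on $\alpha$ is the exponent in Theorem~\ref{thm:proto}, with $\alpha=1$ if $f$ is Morse--Smale. For random sequences, a second moment is enough.

\begin{theorem}\label{thm:random}
Consider a randomized algorithm with Property~\ref{p:trap}. Suppose that for each $x_0\in\cU_s$ there is a random variable $V$ with $\E V^2\le1$ such that, outside an event of probability $\delta$, the sequence is $V\delta$-aligned. Then $\err\le C\delta^\alpha$.
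\end{theorem}

\begin{proof}
We may assume $\delta\le\delta_0$. Let $J$ be the largest integer with $2^J\delta\le\delta_0$. For $0\le j\le J$, a point of $\Omega_{2^j\delta}$ is misclustered with probability at most $\delta+4^{-j}$, by Chebyshev's inequality. Therefore $\err\le C\big(\delta^\alpha+\sum_{j<J}4^{-j}(2^{j+1}\delta)^\alpha+4^{-J}\big)\le C\delta^\alpha$.
\end{proof}

The next lemma verifies Property~\ref{p:align} one shift at a time.

\begin{lemma}\label{lem:step}
Let $K\le\infty$ be the first index with $\|\nabla f(x_K)\|\le\delta$. Suppose that for $k<K$,
\[
x_{k+1}-x_k=\tau_kv_k,\qquad\tau_k>0,\qquad\|v_k-\nabla f(x_k)\|\le\delta,\qquad\|x_{k+1}-x_k\|\le\delta,
\]
and that $\sum\tau_k=\infty$ if $K=\infty$. Then the sequence is $\delta$-aligned.
\end{lemma}

\begin{proof}
Let $t_k:=\sum_{i<k}\tau_i$. Set $x(t):=x_k$ on $[t_k,t_{k+1})$, and $x(t):=x_K$ for $t\ge t_K$. On $[t_k,t_{k+1})$ the vector in \eqref{align} equals
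\[
\sum_{i<k}\tau_i(v_i-\nabla f(x_i))+(t-t_k)(v_k-\nabla f(x_k))-(t-t_k)v_k,
\]
whose norm is at most $\delta t+\delta$. For $t\ge t_K$ its norm is at most $\delta t_K+\delta(t-t_K)$.
\end{proof}

\begin{remark}
In the prototype of \cite[Sec 3.1]{AQ}, a shift from a point with $\|\nabla f\|>\delta$ has length between $\eps S(\delta)>0$ and $\eps$, and its direction is within $R(\eps,\delta)$ of that of the gradient, where $R(\eps,\delta)\to0$ as $\eps\to0$. (The last shift is exempt; as is implicit there, it is short and ends at a critical point.) So for any $\delta$, Lemma~\ref{lem:step} applies once $\eps$ is small. That prototype also converges to a mode when started near it. Hence Theorem~\ref{thm:proto}(a) contains \cite[Th 3.1, Th 3.2]{AQ}.
\end{remark}

\subsection{Five algorithms}

Given a $C^1$ function $g$ and $\eps>0$, the continuous-space algorithms of \cite{AQ} move a point $x$ as follows.
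\begin{itemize}
\item \emph{Euler Shift:} to $x+\eps\nabla g(x)$.
\item \emph{Line Search Shift:} to a maximizer of $g$ on the segment from $x$ to $x+\eps\nabla g(x)$.
\item \emph{Mean Shift:} to $x+\eps\nabla g(x)/\tilde g(x)$. Here $\tilde g$ and $g$ are kernel estimates based on a kernel and on its shadow \cite{Cheng}, and $\eps$ is proportional to the squared bandwidth.
\item \emph{Max Shift:} to a maximizer of $g$ on $\bar B(x,\eps)$.
\item \emph{Max Slope Shift:} to a local maximum of $g$ in $B(x,\eps)$ if there is one, and otherwise to a maximizer of $(g(y)-g(x))/\|y-x\|$ over $c_0\eps\le\|y-x\|\le\eps$, with $c_0\in(0,1)$ fixed.
\end{itemize}

\begin{theorem}\label{thm:five}
Suppose $\eta(g)\le\eta$, and for Mean Shift also $|\tilde g-f|\le\eta$ on $\cU_{s/4}$. If $\eps+\eta$ is small enough, each of these algorithms clusters correctly every point of $\Omega_{C(\eps+\eta)}$, and eventually keeps it within $C(\eps+\eta)$ of its mode. In particular, $\err\le C(\eps+\eta)^\alpha$.
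\end{theorem}

\begin{proof}
A shift from $x\in\cU_{s/2}$ to $y$ has length at most $C_1\eps$. Let $\delta:=C_2(\eps+\eta)$ with $C_2$ large, so that $\nabla g$ is within $\delta/8$ of $\nabla f(x)$ on $\bar B(x,C_1\eps)$. We claim that if $\|\nabla f(x)\|>\delta$, then
\begin{equation}\label{oneshift}
y-x=\tau v,\qquad\tau\ge c\eps,\qquad\|v-\nabla f(x)\|\le\delta/8.
\end{equation}
For Euler Shift and Mean Shift, take $v=\nabla g(x)$. Line Search Shift agrees with Euler Shift at $x$, since $g$ increases along the segment. For the last two algorithms, $g$ has no critical point in $\bar B(x,\eps)$, so $\|y-x\|\ge c_0\eps$ and $y$ maximizes $g$ on the sphere of center $x$ through $y$. Hence $y-x$ is a multiple of $v=\nabla g(y)$. The multiple is positive because $g(y)>g(x)$, while $\nabla g$ is within $\delta/4<\|v\|$ of $v$ on the segment from $x$ to $y$.

By \eqref{oneshift}, $f(y)-f(x)\ge\frac12\|y-x\|(\|\nabla f(x)\|-\kappa_2C_1\eps)>0$. So the sequence stays in $\cU_s$ up to the index $K$ of Lemma~\ref{lem:step}, and it is $\delta$-aligned.

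Next, let $x_*$ be a mode and $r:=\|x-x_*\|\le\rho_*$. Then $\ip{\nabla f(x)}{x-x_*}\le-\lambda_*r^2$. If $r\ge C_3\delta$ with $C_3$ large, \eqref{oneshift} applies and gives
\[
\|y-x_*\|^2\le r^2-2\tau\lambda_*r^2+2\tau\delta r+\tau(\kappa_2r+\delta)\delta\le(1-c\eps\lambda_*)r^2.
\]
A sequence that enters $B(x_*,\rho_*)$ thus reaches $B(x_*,C_3\delta)$ and never again leaves $B(x_*,(C_3+1)\delta)$. We conclude with Theorem~\ref{thm:proto}.
\end{proof}

\subsection{Optimality}

If $\eta(g)\le\eta$, a finely sampled gradient line of $g$ is $C\eta$-aligned. Suppose $f$ is Morse--Smale and has a separating saddle. Translating $f$ by $\eta$ along $E^u$ moves a set of volume at least $c\eta$ from one basin to another, by Lemma~\ref{lem:tube}(a). So the linear rate cannot be improved. One might hope that it holds for all Morse densities, but this is false.

\begin{proposition}\label{prop:example}
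For every $\theta\in(0,1)$ there are a smooth density $f$ on $\R^2$ satisfying the standing assumptions, and densities $g_\eta$ at $C^2$ distance $O(\eta)$ from $f$, such that the gradient flows of $f$ and $g_\eta$ lead to different modes on a set of probability at least $c\eta^\theta$, contained in a fixed upper level set.
\end{proposition}

\begin{proof}
Let $G$ be smooth, even and non-decreasing in $|x|$, with $G=-1$ for $|x|\le1/2$ and $G=1$ for $|x|\ge3/4$. Take $f\propto e^F$, where
\[
F(x,y):=\theta\big(\tfrac12x^2-\tfrac14x^4\big)+\tfrac12G(x)y^2-\tfrac14y^4.
\]
The functions $f$ and $F$ have the same gradient lines. The critical points are the saddles $(0,0)$, $(\pm1,0)$ and the modes $(\pm1,\pm1)$, all non-degenerate. The basins are the open quadrants.

Let $g_\eta\propto\exp(F-\eta\chi(x)\sigma(y))$. Here $\chi\ge0$ is a nonzero smooth function supported in $(1/4,1/2)$, and $\sigma$ is smooth and compactly supported, with $\sigma(y)=y$ on $[-1,1]$. Start the flow of $\log g_\eta$ at a point with $0<x_0\le c_1\eta^\theta$ and $0<y_0\le1$. While $x\le1/4$ we have $\dot x\le\theta x$ and $\dot y\le-y$, so $y\le(4c_1)^{1/\theta}\eta$ when $x$ reaches $1/4$. Across the strip $1/4\le x\le1/2$ we have $c\le\dot x\le C$ and $\dot y=-y-y^3-\eta\chi(x)$. If $c_1$ is small, $y$ becomes negative in the strip and stays so. The line thus ends at $(1,-1)$ instead of $(1,1)$.
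\end{proof}

\section{Rates: Methods}\label{sec:methods}

Let $\cY=\{Y_1,\dots,Y_n\}$ be iid from $f$, and let $\hat f(x):=(nh^d)^{-1}\sum_iK((x-Y_i)/h)$. The kernel $K$ is $C^3$, compactly supported, and integrates to one. For Mean Shift, we ask this of both the kernel and its shadow, which are radial and nonnegative. If $h\le1$ and $nh^d\ge\log n$, Bernstein's inequality and a covering argument give the standard bound (compare \cite{AMP})
\begin{equation}\label{kde}
\sup_{\cU_{s/4}}\|\nabla^j\hat f-\E\nabla^j\hat f\|\le C\sqrt{\log n/(nh^{d+2j})},\qquad j=0,1,2,
\end{equation}
with probability at least $1-n^{-2}$. Suppose $f$ has bounded derivatives up to an integer order $\beta\ge2$, and the moments of $K$ of orders $1,\dots,\beta-2$ vanish. Then the biases of $\hat f$ and $\nabla\hat f$ are $O(h^{\beta-1})$. For Mean Shift we take $\beta\in\{2,3\}$, so that $\eps\asymp h^2\le h^{\beta-1}$. Theorem~\ref{thm:five} now gives the following.

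\begin{theorem}\label{thm:methods}
In this setting, each of the five methods satisfies
\[
\err\le C\Big(\eps+h^{\beta-1}+\sqrt{\log n/(nh^{d+2})}\Big)^\alpha.
\]
If $f$ is Morse--Smale, $h\asymp(\log n/n)^{1/(2\beta+d)}$ and $\eps\le Ch^{\beta-1}$, then $\err\le C(\log n/n)^{(\beta-1)/(2\beta+d)}$.
\end{theorem}

Consistency thus needs only $nh^{d+2}/\log n\to\infty$, where \cite{AQ} asks for $nh^{d+4}/\log n\to\infty$. The exponent is the best that can hold for all Morse--Smale densities.

\begin{proposition}\label{prop:minimax}
Let $d\ge2$, $\beta\ge3$ and $\theta\in(0,1)$. Let $f$ be the equal mixture of the normal laws $N(\pm\mu e_1,I)$ with $\mu^2=1+\theta$, and let $s$ be small. There are Morse--Smale densities $f_n\to f$ in $C^2$, with uniformly bounded derivatives up to order $\beta$, such that any method whatsoever has $\err\ge cn^{-(\beta-1+\theta)/(2\beta+d)}$ under $f$ or under $f_n$.
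\end{proposition}

\begin{proof}
Write $x=(x_1,x')$ and $h:=n^{-1/(2\beta+d)}$. Let $\sigma$ be as in the previous proof, and let $\chi\ge0$ be smooth, compactly supported, and equal to one on the unit ball of $\R^{d-1}$. Take $f_n\propto f\exp(-h^\beta\sigma(x_1/h)\chi(x'/h))$. For $n$ large, both densities have the same two modes and just one other critical point, a saddle, so they are Morse--Smale. Their Kullback--Leibler divergence is $O(h^{2\beta+d})=O(1/n)$.

The basins of $f$ are the half-spaces $\{\pm x_1>0\}$. Since $\log f=-\|x\|^2/2+\log\cosh(\mu x_1)+\text{const}$, in the slab $0\le x_1\le h^{\beta-1}$ the flow of $\log f_n$ satisfies
\[
\dot x_1\le\theta x_1-h^{\beta-1}\chi(x'/h),\qquad\dot x'=-x'+O(h^3)\mathbf 1\{\|x'\|>h\}.
\]
Start in $A:=\{0<x_1<\frac14h^{\beta-1+\theta},\ \|x'\|\le1\}$. Unless $x_1$ has already vanished, at time $\log(1/h)+1$ we have $\|x'\|\le h$ and $x_1<h^{\beta-1}$. After that, $\dot x_1\le(\theta-1)h^{\beta-1}$ until $x_1=0$. The half-space $\{x_1\le0\}$ is forward invariant. So no output is correct for a point of $A$ under both $f$ and $f_n$. By Le Cam's two-point inequality, the two error probabilities at such a point add up to at least $c$. It remains to integrate over $A$.
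\end{proof}

\section{Quick Shift}\label{sec:quick}

We turn to \eqref{quick}, with the sample $\cY$ as the set of medoids. Put
\[
a:=n^{-1/d},\qquad r_n:=C_0(\log n/n)^{1/d}.
\]
Throughout this section $n$ is large, $r_n\le\eps\le\eps_0$, and $\eta:=\eta(g)\le\eta_0$. The constant $C_0$ is large and $\eps_0,\eta_0$ are small, depending only on $f$ and $s$.

\subsection{Preliminaries}

Let $\cE_0$ be the event that each ball of radius $r_n/4$ centered in $\cU_{s/2}$ contains a medoid. By a covering argument it has probability at least $1-n^{-4}$, both for the sample and for a Poisson process of intensity $nf$.

\begin{lemma}\label{lem:basic}
(a) Started in $\cU_s$, Quick Shift stays in $\cU_{3s/4}$, depends only on the medoids in $\cU_{s/2}$, and has Property~\ref{p:trap}.

(b) Let $x\in\cU_{3s/4}$, and suppose that $\|\nabla g-v\|\le\|v\|/4$ on $B(x,r_n)$ for some $v\ne0$. On $\cE_0$, Quick Shift does not halt at $x$, and its shift from $x$ has length at most $r_n$.
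\end{lemma}

\begin{proof}
(a) The shifts increase $g$ and have length at most $\eps_0$, which gives the first two claims. If $\rho$ and $\eta_0$ are small, $g$ is larger everywhere on $B(x_*,\rho)$ than anywhere on the shell $\rho_*/2\le\|x-x_*\|\le\rho_*$. The sequence cannot jump over this shell when $\eps_0\le\rho_*/2$.

(b) We have $g>g(x)$ on the ball of radius $r_n/4$ centered at $x+r_nv/(2\|v\|)$.
\end{proof}

\begin{remark}
By (b), on $\cE_0$ the algorithm halts only where $\|\nabla f\|\le C(\eta+r_n)$. A correctly clustered point therefore ends within $C(\eta+r_n)$ of its mode. If $\eps$ exceeds twice this distance then, barring ties in $g$, there is a single endpoint per mode.

When $d=1$, $g$ is monotone on $B(x,r_n)$ wherever $|f'(x)|>C(\eta+r_n)$. So on $\cE_0$, Lemma~\ref{lem:step} applies with $\delta=C(\eta+r_n)$, which settles that case. \emph{From now on $d\ge2$.}
\end{remark}

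We will replace the sample with a Poisson process of intensity $nf$. Let $p:=\int_{\cU_{s/2}}f<1$. Restricted to $\cU_{s/2}$, the law of the sample has density
\[
\P\{{\rm Poisson}(n-np)=n-k\}\big/\P\{{\rm Poisson}(n)=n\}
\]
with respect to the Poisson law, where $k$ is the number of points in $\cU_{s/2}$. By Stirling's formula, this ratio is bounded above, and it is bounded below when $|k-np|=O(\sqrt n)$. Consequently, for events determined by the medoids in $\cU_{s/2}$, upper bounds transfer to the sample up to a constant factor. Likewise, a probability that is bounded away from zero remains so. For arbitrary events, upper bounds transfer up to a factor $C\sqrt n$. We use the Mecke formula and the strong Markov property of Poisson processes freely; see \cite{LP}.

\subsection{Excursions}

We first work in units of $a$. The \emph{local model} consists of a large number $W$, a unit vector $e$, a number $0\le\theta\le1/W$, and the following objects on $B(0,W)$:
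\begin{itemize}
\item a $C^1$ height function $G$ with $\|\nabla G-e\|\le\theta$;
\item a Poisson process $\Pi$ with intensity $\lambda(\cdot)\in[s/2,\kappa_0]$ such that $|\lambda(\cdot)-\lambda(0)|\le\theta$.
\end{itemize}
The start is called \emph{fresh} if $\Pi$ is left as it is, and \emph{renewed} if its points in $\bar B(0,3)\cap\{G>G(0)\}$ are deleted. Let $Z_0:=0$, let $Z_{k+1}$ be the point of $\Pi$ nearest to $Z_k$ among those higher than $Z_k$, and let $R_k:=\|Z_{k+1}-Z_k\|$, or $\infty$ if there is no such point. The region searched in the first $k\ge1$ steps is
\[
H_k:=\bigcup_{j<k}\bar B(Z_j,R_j)\cap\{G>G(Z_j)\}.
\]
Given $Z_0,\dots,Z_k$, the only points of $\Pi$ in $H_k$ are $Z_1,\dots,Z_k$, and outside $H_k$ the process is Poisson with intensity $\lambda$. Call $k\ge2$ a \emph{renewal} if
\begin{equation}\label{renewal}
R_k>3,\qquad R_{k-1}\le3/2,\qquad\ip{Z_k-Z_j}{e}>R_j+1/2\quad\text{for all }j\le k-2.
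\end{equation}
The \emph{excursion} is the path up to the first renewal $k_*$. Its length is $L:=\sum_{j<k_*}R_j$, or $\infty$ if there is no renewal. It \emph{succeeds} if $L\le W/4$. Let $\Delta:=Z_{k_*}$ in that case, and $\Delta:=0$ otherwise.

Suppose the excursion succeeds and put $k=k_*$. All the balls involved then lie in $B(0,W)$. For $j\le k-2$ and $w\in\bar B(Z_j,R_j)$, we have $G(w)-G(Z_k)\le\ip{w-Z_k}{e}+\theta W/2<0$. Also $\bar B(Z_{k-1},R_{k-1})\subset\bar B(Z_k,3)$. So the part of $H_k$ that is higher than $Z_k$ lies in $\bar B(Z_k,3)$. All the conditions defining $\{k_*=k\}$ are functions of $Z_0,\dots,Z_k$, except for $R_k>3$, which says that this ball has no higher point. Hence:
\begin{equation}\label{markov}
\text{\emph{Given a successful excursion, the points higher than its end form a renewed start there.}}
\end{equation}

\begin{lemma}\label{lem:excursion}
The following hold with constants depending only on $s,\kappa_0,d$ and $p$.

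(a) For either start and every $p\ge1$, $\P(L>t)\le C_pt^{-p}$ for $1\le t\le W/4$. In particular, $\E\|\Delta\|^2\le C$.

(b) For a renewed start, $\|\E\Delta-me\|\le C\theta W^{2d+1}$ for some $m\in[1,C]$.

(c) For a renewed start, if $\theta W^{2d+2}$ is small enough, ${\rm Var}\ip{\Delta}{v}\ge c$ for all unit vectors $v\perp e$.
\end{lemma}

\begin{proof}
(a) We may assume that $t$ is large. Let $M:=(\log t)^{2/3}$ and $J:=\lceil M\rceil+2$. Except with probability $Ct^de^{-cM^d}$, each ball of radius $M/4$ centered in $B(0,t)$ contains a point of $\Pi$. Since $M^d\ge(\log t)^{4/3}$, this probability decays faster than any power of $t$. On the complementary event, the first $\lceil\sqrt t\,\rceil+1$ steps have length at most $M$, as in Lemma~\ref{lem:basic}(b). It therefore suffices to find a renewal among the first $\sqrt t$ steps.

\emph{The room above the current point.} Condition on $Z_0,\dots,Z_k$, where $1\le k\le\sqrt t$ and $R_j\le M$ for all $j<k$. Fix $j<k$. As $Z_k$ is higher than $Z_j$, we have $\|Z_k-Z_j\|\ge R_j$ and
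\[
\ip{Z_k-Z_j}{e}\ge-\theta\|Z_k-Z_j\|\ge-M\sqrt t/W\ge-1/4.
\]
Hence, for every integer $i\ge1$,
\[
\|Z_k+ie-Z_j\|^2\ge R_j^2-i/2+i^2\ge R_j^2+1/2\ge\big(R_j+1/(6M)\big)^2.
\]
So the balls $B_i:=B(Z_k+ie,1/(10M))$, $1\le i\le J$, do not meet $H_k$.

\emph{A ladder.} Consider the event that each $B_i$ contains exactly one point of $\Pi$, and that $\Pi$ has no other point in $\bigcup_{i=0}^JB(Z_k+ie,4)\setminus H_k$. Its conditional probability is at least
\[
\pi:=(cM^{-d})^Je^{-CJ}\ge\exp(-CM\log M)=t^{-o(1)}.
\]
On this event the path visits $B_1,\dots,B_J$ in order, with steps of length at most $1.2$, and $R_{k+J}>3$. For $k\le j\le k+J-2$ we have $\ip{Z_{k+J}-Z_j}{e}\ge1.8>R_j+1/2$. For $j<k$ we have $\ip{Z_{k+J}-Z_j}{e}\ge J-0.35>M+1/2$. Thus $k+J$ is a renewal.

Whether $k+J$ is a renewal is determined by $Z_0,\dots,Z_{k+J+1}$, so we can make a new attempt every $J+1$ steps. The probability that the steps stay below $M$ and all attempts fail is at most $(1-\pi)^{\sqrt t/(J+1)-2}$. This also decays faster than any power of $t$.

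(b) Compare with the flat model, which has height $\ip{\cdot}{e}$ and constant intensity $\lambda(0)$. Before deletion, the two Poisson processes can be coupled so as to agree except with probability $C\theta W^d$. The two heights can rank $z,z'\in\Pi\cup\{0\}$ differently only if $|\ip{z-z'}{e}|\le2\theta W$, and the expected number of such pairs is at most $C\theta W^{2d}$. If there is no such pair, the deletions and the paths agree. So do the renewals, since \eqref{renewal} involves only the path and $e$. The two versions of $\Delta$ therefore agree except with probability $C\theta W^{2d}$, and both have norm at most $W$.

In the flat model, the law of $\Delta$ is invariant under the orthogonal maps that fix $e$. So $\E\Delta=me$, with $m\le C$ by (a). On success, $\ip{\Delta}{e}>R_0>3$, so $m\ge1$.

(c) In the flat model, with probability at least $c$, the first step lands in $B(4v+e,1/10)$ and is followed by a ladder with $M=5$. No renewal occurs before the top of the ladder, so $\ip{\Delta}{v}\ge3$ on this event. As $\E\ip{\Delta}{v}=0$, the variance is at least $c$. The coupling changes it by at most $C\theta W^{2d+2}$.
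\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:qsalgo}
(a) Let $g$ be a non-random $C^2$ function with $\|\nabla^2g\|\le\Lambda$ on $\cU_{s/4}$, where $\Lambda$ is fixed. Then Quick Shift satisfies
\[
\err\le C\big(\eta(g)+n^{-1/(2d)}\big)^\alpha.
\]

(b) If $f$ is Morse--Smale and has a separating saddle, then for $g=f$,
\[
c\,n^{-1/(2d)}\le\err\le C\,n^{-1/(2d)}.
\]
\end{theorem}

By conditioning, (a) also covers an estimate computed from an independent sample.

\begin{proof}
As explained above, we may take the medoids to be Poisson with intensity $nf$.

(a) Let $W:=a^{-1/(8d)}$. Consider a point $y\in\cU_{3s/4}$ with $\|\nabla g(y)\|\ge\sqrt a$. The change of variables $z\mapsto y+az$ produces a local model with
\[
G(z)=\frac{g(y+az)}{a\|\nabla g(y)\|},\qquad e=\frac{\nabla g(y)}{\|\nabla g(y)\|},\qquad\lambda(z)=f(y+az),\qquad\theta=\frac{CaW}{\|\nabla g(y)\|}\le\frac1W.
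\]

\emph{The chain of renewals.} Let $y_0:=x_0$, and let $y_{j+1}$ be the end of the excursion from $y_j$. We stop when $\|\nabla g(y_j)\|<\sqrt a$ or when an excursion fails. The first excursion has a fresh start. The others have a renewed start by \eqref{markov}, which can be iterated because the first ball searched from a renewed start has radius larger than $3$ and so covers what remained of the earlier searches.

The expected number of excursions is at most $n+1$. By Lemma~\ref{lem:excursion}(a) with $p$ large, the probability that one of them fails is at most $n^{-4}$. On $\cE_0$, all their steps have length at most $r_n\le\eps$ by Lemma~\ref{lem:basic}(b), so the $y_j$ are terms of the Quick Shift sequence.

For $j\ge1$, let $m_j$ be given by Lemma~\ref{lem:excursion}(b) at $y_j$, and let $\tau_j:=am_j/\|\nabla g(y_j)\|\ge ca$. Since $W^{2d+2}\le a^{-3/8}$, that lemma gives
\begin{equation}\label{chain}
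y_{j+1}-y_j=\tau_j\big(\nabla g(y_j)+\omega_j\big)+\zeta_{j+1},\qquad\|\omega_j\|\le Ca^{5/8},
\end{equation}
where we set $y_{j+1}=y_j$ upon failure. Here $\tau_j$ and $\omega_j$ are determined by $y_j$. The $\zeta_{j+1}$ are martingale differences, bounded by $aW$, with conditional second moments at most $Ca^2\le Ca\tau_j$.

\emph{Alignment.} Let $t_1:=0$ and $t_{j+1}:=t_j+\tau_j$. Set $x(0):=x_0$, and for $t>0$ set $x(t):=y_j$ on $[t_j,t_{j+1})$, keeping the last value once the chain has stopped. Let $\mathcal M(t)$ be the sum of the $\zeta_{j+1}$ over $t_{j+1}\le t$. We have $\|y_1-x_0\|\le aW\le\sqrt a$ and $\tau_j\|\nabla g(y_j)\|\le Ca$. If no excursion fails, then $\|\nabla f\|\le\eta+\sqrt a$ at the last point. The computation in Lemma~\ref{lem:step} therefore gives
\[
\Big\|x(t)-x_0-\int_0^t\nabla f(x(u))\,du\Big\|\le C(\eta+\sqrt a)(1+t)+\|\mathcal M(t)\|.
\]
Since $t_{j+1}$ is predictable, Doob's inequality yields $\E\sup_{t\le T}\|\mathcal M(t)\|^2\le CaT$. Summing over dyadic $T$,
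\[
\E\sup_{t\ge0}\frac{\|\mathcal M(t)\|^2}{(1+t)^2}\le Ca.
\]
So Theorem~\ref{thm:random} applies with $\delta=C(\eta+\sqrt a)$, and $\sqrt a=n^{-1/(2d)}$.

(b) Only the lower bound remains. By Lemma~\ref{lem:tube}(a), near the separating saddle $q$ the set $\cB$ is a $C^1$ hypersurface $S$, with a basin $\cA_1$ on one side and a different basin $\cA_2$ on the other. Fix a compact $S_0\subset S\setminus\{q\}$ of positive area, close to $q$. The points of $\cA_1$ within $\sqrt a$ of $S_0$ have volume at least $c\sqrt a$. It suffices to show that each such $x_0$ is misclustered with probability at least $c$. All the estimates below are uniform in $x_0$.

Take $z\in S_0$ with $\|x_0-z\|\le\sqrt a$. Let $\xi$ solve the adjoint equation in \eqref{linear} along $\gamma_z$, starting from the unit normal to $S$ that points into $\cA_2$. For $t\le1$, the vector $\xi(t)$ has norm of order one, is normal to $S$, and points into $\cA_2$. In particular $\xi(t)\perp\nabla f(\gamma_z(t))$. Also $\|\nabla f(\gamma_z(t))\|\ge c$.

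Let $u_j:=y_j-\gamma_z(t_j)$. By (a) and \eqref{gronwall}, $\max_{t_j\le1}\|u_j\|=O_P(\sqrt a)$. So with probability tending to one, the chain runs up to time $1$ with $\tau_j\asymp a$. Write $A_j:=\nabla^2f(\gamma_z(t_j))$. By \eqref{chain} and the uniform continuity of $\nabla^2f$, uniformly over $t_{j+1}\le1$,
\[
u_{j+1}=(I+\tau_jA_j)u_j+\zeta_{j+1}+\tau_j\,o_P(\sqrt a),\qquad\xi(t_{j+1})=(I-\tau_jA_j)\xi(t_j)+o(\tau_j).
\]
Taking inner products and summing,
\begin{equation}\label{normal}
\ip{\xi(t_j)}{u_j}=\ip{\xi(0)}{u_1}+\sum_{1\le i<j}\ip{\xi(t_{i+1})}{\zeta_{i+1}}+o_P(\sqrt a),
\end{equation}
and $|\ip{\xi(0)}{u_1}|\le2\sqrt a$.

The sum in \eqref{normal} is a martingale with increments $O(aW)=o(\sqrt a)$. The vector $\xi(t_{i+1})$ is asymptotically orthogonal to $\nabla f(y_i)$. So by Lemma~\ref{lem:excursion}(a) and (c), the conditional variances of the increments lie between $ca^2$ and $Ca^2$, with probability tending to one. Let $j_*$ be the first index at which they add up to at least $c_1a$. If $c_1$ is small, $t_{j_*}\le1$ with probability tending to one. By the martingale central limit theorem \cite[Cor 3.1]{HH}, the sum at $j_*$, divided by $\sqrt a$, converges in law to $N(0,c_1)$.

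Since $S$ is $C^1$ and $u_{j_*}=O_P(\sqrt a)$, the signed distance from $y_{j_*}$ to $S$ is $\ip{\xi(t_{j_*})}{u_{j_*}}/\|\xi(t_{j_*})\|+o_P(\sqrt a)$. Hence, for any fixed $Q$, with probability at least $c_Q>0$,
\[
y_{j_*}\in\cA_2\qquad\text{and}\qquad D(y_{j_*})\ge Q\sqrt a.
\]
The argument in (a) applies to the chain continued from $y_{j_*}$, conditionally on the past. By Theorem~\ref{thm:proto}(b) and Chebyshev's inequality, if $Q$ is large, this chain enters the trap of the mode of $\cA_2$ with conditional probability at least $1/2$. Thus $x_0$ is misclustered with probability at least $c_Q/2-o(1)$.
\end{proof}

Since $2/(d+6)>1/(2d)$ when $d\ge3$, Theorems~\ref{thm:methods} and~\ref{thm:qsalgo} have a notable consequence. For such $d$, and $f$ as in (b) with bounded third derivatives, Quick Shift \emph{given the true density} converges more slowly than Mean Shift with an estimated one.

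\subsection{The method}

In practice $g=\hat f$ is computed from the medoids themselves, and \eqref{markov} fails. We get around this with a statement that is uniform in $g$.

\begin{theorem}\label{thm:qsmethod}
Fix $b\in(0,1]$. With probability at least $1-n^{-2}$, the following holds simultaneously for all $x_0\in\cU_s$ and all $C^2$ functions $g$ with $\eta(g)\le\eta_0$ and $\|\nabla^2g\|\le a^{b-1}$ on $\cU_{s/4}$. The Quick Shift sequence is $\delta$-aligned, with
\[
\delta=C\big(\eta(g)+a^{b/(24d)}\big).
\]

In particular, let $g=\hat f$ be computed from the same sample, with $h\to0$ and $nh^{d+2}/\log n\to\infty$. Then there is $\delta_n\to0$ such that, with probability tending to one, all the points of $\Omega_{\delta_n}$ are clustered correctly.
\end{theorem}

\begin{proof}
The second part follows from the first, Lemma~\ref{lem:basic}(a) and Theorem~\ref{thm:proto}. Indeed, by \eqref{kde}, $\eta(\hat f)\to0$ and $\|\nabla^2\hat f\|\le C/h\le Cn^{1/(d+2)}$, so we can take $b=1/(d+2)$.

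For the first part, let $\ell:=a^{-b/(8d)}$ and $\vartheta:=a^{b/2}$. Let $\cN$ be a $(\vartheta/2)$-net of the unit sphere, of size polynomial in $n$. For $e\in\cN$, an \emph{$e$-path} is a path of \eqref{quick} for the linear function $\ip{\cdot}{e}$ with $\eps=\infty$. Two distinct medoids $y,y'$ are \emph{$e$-ambiguous} if $|\ip{y-y'}{e}|\le\vartheta\|y-y'\|$. We define two events that do not involve $g$. Each has Poisson probability at least $1-n^{-4}$, so that together with $\cE_0$ they hold for the sample with probability at least $1-n^{-2}$.

\emph{The event $\cE_1$: the $e$-paths are straight.} For all $e\in\cN$ and all medoids $y\in\cU_{3s/4}$, the $e$-path from $y$ stays within $a\ell^{2/3}$ of the line $y+\R e$ until it leaves $B(y,3a\ell)$.

By the Mecke formula and a union bound, it is enough to show that this fails with probability $O(n^{-p})$, for every $p$, when $e$ and $y$ are fixed. Cut the path into excursions with $W=\ell^{1/10}$, so that $\theta=\kappa_1aW$, and use units of $a$. Each successful excursion with a renewed start advances by more than $3$ along $e$, so $2\ell$ successful excursions take the path out of the ball. One of these fails with probability at most $2\ell\,C_pW^{-p}$, for every $p$. By Lemma~\ref{lem:excursion}(b), their total drift orthogonal to $e$ is at most $C\ell aW^{2d+2}\le1$. The first excursion, and the motion within any one excursion, contribute at most $W$. The rest is a martingale with increments bounded by $W$. By Azuma's inequality, its maximal norm exceeds $\ell^{2/3}/2$ with probability at most $C\exp(-c\ell^{2/15})$.

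\emph{The event $\cE_2$: ambiguities are rare.} For all $e\in\cN$ and all balls of radius $2a\ell$ centered in $\cU_{s/2}$, at most $2k$ medoids belong to an $e$-ambiguous pair contained in the ball. Here $k$ is a constant.

Each such ball lies in one of polynomially many fixed balls of radius $3a\ell$. If the event fails, then in one of these the graph of $e$-ambiguous pairs contains a forest with $k$ edges and no isolated vertex. Such a forest has at most $2k$ vertices. We bound the expected number of these forests by the Mecke formula, integrating out leaves one at a time. Each vertex contributes a factor $C\ell^d$. Each edge contributes a further factor $C\vartheta$, because it confines a leaf to a slab of thickness $12\vartheta a\ell$. The expectation is thus at most $C_k(\ell^{2d}\vartheta)^k=C_ka^{bk/4}$, and it suffices to take $k$ large.

\emph{Conclusion.} Assume $\cE_0\cap\cE_1\cap\cE_2$. Let $x$ be a term of the Quick Shift sequence with $\|\nabla g(x)\|\ge a^{b/4}$. On $B(x,2a\ell)$, the vector $\nabla g/\|\nabla g(x)\|$ differs from its value at $x$ by at most $2\ell a^{3b/4}\le\vartheta/2$. It is therefore within $\vartheta$ of a single $e\in\cN$. So $g$ and $\ip{\cdot}{e}$ rank any two medoids of this ball in the same way, unless they are $e$-ambiguous.

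By Lemma~\ref{lem:basic}(b), the sequence continues with shifts of length at most $r_n$ until it first leaves $B(x,a\ell)$, say at $x'$. A shift from a medoid that belongs to no ambiguous pair is a step of an $e$-path, and no medoid is visited twice. The route from $x$ to $x'$ thus consists of at most $2k+1$ single shifts and at most $2k+1$ pieces of $e$-paths. By $\cE_1$, the component of $x'-x$ orthogonal to $e$ has norm at most $Ca\ell^{2/3}$. Since $g(x')>g(x)$, we also have $\ip{x'-x}{e}\ge-\vartheta\|x'-x\|$. Hence the direction of $x'-x$ is within $C\ell^{-1/3}$ of $e$, and
\[
x'-x=\tau v,\qquad\tau\ge ca\ell,\qquad\|v-\nabla f(x)\|\le\eta+C\ell^{-1/3},\qquad\|x'-x\|\le2a\ell.
\]
Let $\delta:=C(\eta+\ell^{-1/3})$, and note that $\|\nabla f(x)\|>\delta$ implies $\|\nabla g(x)\|\ge a^{b/4}$. Lemma~\ref{lem:step} applies to the subsequence $x_0,x_0',x_0'',\dots$, and $\ell^{-1/3}=a^{b/(24d)}$.
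\end{proof}

Every point of every basin eventually belongs to $\Omega_{\delta_n}$, for a suitable $s$. If $\eps\to0$ and $n\eps^d/\log n\to\infty$, the conditions on $\eps$ eventually hold for every $s$. We have thus answered the question of \cite[Sec 6]{AQ}:
\begin{center}
\emph{Quick Shift recovers the gradient flow partition, on the whole of each basin.}
\end{center}

\section{Discussion}\label{sec:discussion}

\emph{Reusing the sample.} The exponent in Theorem~\ref{thm:qsmethod} is the price of uniformity in $g$, and we did not optimize it. We expect the bound of Theorem~\ref{thm:qsalgo}(a) to hold for a kernel estimate computed from the medoids themselves. We have proved it only when the estimate is independent of them.

\emph{The rate at a given density.} Proposition~\ref{prop:minimax} approaches the exponent of Theorem~\ref{thm:methods} as the saddle becomes flat in its unstable direction. For a given Morse--Smale density a faster rate may be possible, and it would presumably depend on the eigenvalues at the saddles.

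\emph{Tails and blurring.} Our constants depend on the level $s$, and a rate over all of $\R^d$ would require assumptions on the tails of $f$. Blurring Mean Shift, the other open problem in \cite{AQ}, changes the landscape as it runs and is not covered here.

\appendix
\section{Auxiliary results}

Lemma~\ref{lem:time} is a volume version of the exponential attraction of gradient systems \cite{BV}. The proof of Lemma~\ref{lem:repel} combines a compactness argument of Sacker and Sell \cite{SS} with a minimization in the manner of Ekeland \cite{Ekeland}. Lemma~\ref{lem:tube} is akin to the finiteness of the volume of stable manifolds \cite{HL}, but we need it for tubular neighborhoods and for $C^2$ functions.

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $\lambda>0$ be the smallest modulus of an eigenvalue of the Hessian at a critical point of $\cU_s$. Choose $r\le\rho_*$ such that the balls $B(q,r)$ around these points are disjoint and $\|\nabla^2f-\nabla^2f(q)\|\le\lambda/2$ on each.

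\emph{Few points linger near a critical point that is not a mode.} Let $q$ be such a point, let $H:=\nabla^2f(q)$, and let $S_T$ be the set of points whose orbit stays in $B(q,r)$ during $[0,T]$. For $y,y'\in S_T$, the vector $v(t):=\phi_t(y)-\phi_t(y')$ solves $\dot v=(H+R(t))v$ with $\|R(t)\|\le\lambda/2$. Since $\|Hv\|\ge\lambda\|v\|$,
\[
\tfrac{d}{dt}\ip{Hv}{v}\ge2\|Hv\|^2-\lambda\|Hv\|\|v\|\ge\|Hv\|^2\ge\lambda\ip{Hv}{v}.
\]
If $y-y'$ is a top eigenvector of $H$, this gives $\lambda\|y-y'\|^2e^{\lambda T}\le4\kappa_2r^2$. By Fubini's theorem, $\vol(S_T)\le Ce^{-\lambda T/2}$.

\emph{A slow point must linger.} Call a time interval $[i,i+1]$ \emph{active} for $x\in\cU_s$ if $\gamma_x$ does not spend all of it in a single ball. By compactness, $f$ increases by at least $c$ during an active interval. So there are at most $m$ active intervals, with $m$ independent of $x$. Fix an integer $Q$ with $\lambda(Q-1)/2\ge d\kappa_2+1$. Let $t\ge1$ be an integer and suppose that $T_*(x)>Q^{m+1}t$. One of the intervals $[Q^jt,Q^{j+1}t]$, $0\le j\le m$, contains no active interval. The orbit spends all of it in one ball $B(q,r)$, and $q$ is not a mode. The map $\phi_{-u}$ multiplies volumes by at most $e^{d\kappa_2u}$. So, for given $j$ and $q$, these points $x$ have volume at most
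\[
C\exp\big(d\kappa_2Q^jt-\lambda(Q-1)Q^jt/2\big)\le Ce^{-t}.
\]
We conclude by summing over $j$ and $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repel}]
Call a solution $\xi$ of the adjoint equation along $\gamma_w$ \emph{conormal} if $w\in\cU_{s/2}$ and $\xi(0)$ is orthogonal to the stable manifold through $w$. We first show that there is $T$ such that
\begin{equation}\label{decay}
\|\xi(T)\|\le\|\xi(0)\|/4\qquad\text{for all conormal }\xi.
\end{equation}
There cannot be conormal solutions $\xi_i$, uniformly bounded on $[0,\infty)$, and times $t_i\to\infty$ with $\|\xi_i(t_i)\|=1$. Otherwise, shifting time by $t_i$ and passing to a subsequence, we would get a complete orbit in $\cU_{s/2}$ carrying a nonzero solution that is bounded on $\R$. By Lemma~\ref{lem:standard}(b), this solution would be orthogonal to both the stable and the unstable manifold containing the orbit, against the Morse--Smale condition.

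It follows that $\sup_{t\ge0}\|\xi(t)\|\le C\|\xi(0)\|$ for all conormal $\xi$. If not, there would be conormal solutions with maximal norm $1$, attained at $t_i$, and with $\xi_i(0)\to0$, which forces $t_i\to\infty$. Next, if \eqref{decay} failed for each $T=i$, we could choose $\xi_i$ with $\|\xi_i(i)\|=1$ and $\|\xi_i(0)\|<4$. These are bounded by $4C$, which is again impossible. This proves \eqref{decay}.

Now let $x\in\cU_s$, and suppose that $D(\phi_T(x))<\min\{2D(x),r\}$, with $r$ small. Let $y$ minimize $D(\phi_T(y))+2\|y-x\|$ over $\R^d$. Comparing with the value at $x$ gives $\|y-x\|<\min\{D(x),r/2\}$, so $y\in\cA$ and $0<D(\phi_T(y))<r$. Let $z\in\cB$ be nearest to $\phi_T(y)$, and let $\nu$ be the unit vector in the direction of $\phi_T(y)-z$. The point $y$ also minimizes $\|\phi_T(\cdot)-z\|+2\|\cdot-x\|$, and therefore
\[
\|\phi_T'(y)^\top\nu\|\le2.
\]
The point $w:=\phi_{-T}(z)$ is within $e^{\kappa_2T}r$ of $y$, hence in $\cU_{s/2}$. The stable manifold through $z$ is contained in $\cB$, so $\nu$ is orthogonal to it. The adjoint solution along $\gamma_w$ with $\xi(T)=\nu$ is thus conormal, and \eqref{decay} gives
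\[
\|\phi_T'(w)^\top\nu\|=\|\xi(0)\|\ge4.
\]
For $r$ small, the last two displays contradict the uniform continuity of $\phi_T'$ on compact sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
(a) Along each half of the curve $W^u(q)$, the tangent is spanned by $\nabla f$, which is also tangent to the stable manifold containing that half. By the Morse--Smale condition this stable manifold has dimension $d$, so $W^u(q)\setminus\{q\}\subset\cA$. Let $y_i\to q$ lie outside the local stable manifold. Their orbits leave a fixed small ball around $q$. Any limit of the exit points has its backward orbit in the closed ball, so it lies in $W^u(q)\setminus\{q\}$. Since $\cA$ is open and invariant, $y_i\in\cA$ for $i$ large.

(b) Let $E$ be a subspace of dimension $k\ge1$ and let $0<\theta\le1/2$. A Borel set $\Gamma$ is \emph{$(E,\theta)$-flat} if $\dist(y-y',E)\le\theta\|y-y'\|$ for all $y,y'\in\Gamma$. It is then a Lipschitz graph over a subset of $E$. Call the pair $(x,E)$ \emph{good} if there are $\theta,r,C>0$ such that
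\[
\cH^k(\Gamma\cap\{D\le\delta\})\le C\delta\qquad\text{for all $\delta>0$ and all $(E,\theta)$-flat }\Gamma\subset B(x,r),
\]
where $\cH^k$ is Hausdorff measure. We note three facts.
\begin{itemize}
\item[(i)] Goodness is an open condition on $(x,E)$, and every pair with $x\in\cA$ is good.
\item[(ii)] If $(\phi_t(x),\phi_t'(x)E)$ is good, so is $(x,E)$. Indeed, $\phi_t$ is a bi-Lipschitz $C^1$ diffeomorphism that preserves $\cB$.
\item[(iii)] If $E'\subset E$ and $(x,E')$ is good, so is $(x,E)$. Indeed, fixing the component in $E\cap E'^\perp$ cuts an $(E,\theta)$-flat set into $(E',\theta)$-flat slices, and Fubini's theorem applies.
\end{itemize}
We prove that $(x,E)$ is good whenever $x\in\cU_s\cap W^s(q)$ and $E+T_xW^s(q)=\R^d$. Taking $E=\R^d$ and using the compactness of $\cU_s$ then gives the result. We argue by downward induction on $f(q)$, the case of a mode being covered by (i). By (i)--(iii) and Lemma~\ref{lem:standard}(c), it is enough to show that $(q,E^u)$ is good. Let $u:=\dim E^u$.

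If $u=1$, then by (a), near $q$ the set $\cB$ is a graph over $E^s$ with small Lipschitz constant. An $(E^u,1/4)$-flat set meets its $\delta$-neighborhood in a set of diameter at most $C\delta$, which settles this case.

Let $u\ge2$. Let $\lambda_1\ge\lambda_2>0$ be the two largest eigenvalues of $\nabla^2f(q)$, and put $\omega:=\lambda_2/4$. Choose $\theta$, and then $r$, so small that $q$ is the only critical point in $B(q,2r)$ and the following hold in that ball.
\begin{itemize}
\item[(1)] The cone $\{v:\dist(v,E^u)\le\theta\|v\|\}$ is forward invariant, both for the linearized flow and for differences of two orbits, and vectors in it grow exponentially in norm.
\item[(2)] The trace of $\nabla^2f$ on any $u$-dimensional subspace of the cone is at least $\lambda_1+\lambda_2-\omega$.
\item[(3)] $\nabla^2f\preceq(\lambda_1+\omega)I$.
\end{itemize}
Let $\Gamma\subset B(q,r')$ be $(E^u,\theta)$-flat, with $r'<r$ to be chosen. By (1), at most one of its points never leaves $B(q,r)$. Let $\Gamma_j$ be the set of its points that first leave at a time in $[j,j+1)$. Then $\phi_j(\Gamma_j)$ lies in the shell $e^{-\kappa_2}r\le\|y-q\|\le r$. Let $Y$ be the set of points of this shell whose backward orbit stays in $\bar B(q,r)$. It is a compact subset of $W^u(q)\setminus\{q\}$. By the Morse--Smale condition and the induction hypothesis, $(y,T_yW^u(q))$ is good for each $y\in Y$, say with parameters $\theta_y,r_y$.

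After shrinking $r_y$, the set $\phi_j(\Gamma_j)\cap B(y,r_y)$ is $(T_yW^u(q),\theta_y)$-flat for all large $j$, whatever $\Gamma$ is. To see this, let $p_i\ne p_i'$ be points of such sets, with $j_i\to\infty$ and $p_i,p_i'\to y$. By (1), the functions $(\phi_t(p_i)-\phi_t(p'_i))/\|p_i-p_i'\|$ have norm at most one on $[-j_i,0]$. Any limit of these functions solves the linearized equation along $\gamma_y$ and is bounded on $(-\infty,0]$. By Lemma~\ref{lem:standard}(a), its value at $0$ lies in $T_yW^u(q)$.

Finitely many of the balls $B(y,r_y)$ cover $Y$. They also cover $\phi_j(\Gamma_j)$ for large $j$, because the limit points of these sets belong to $Y$. Hence there is $j_0$ such that
\[
\cH^u\big(\phi_j(\Gamma_j)\cap\{D\le\delta\}\big)\le C\delta,\qquad\text{for all }j\ge j_0\text{ and }\delta>0.
\]
We take $r'$ so small that $\Gamma_j$ is empty for $j<j_0$.

It remains to pull this bound back. By (1), (2) and the area formula, $\phi_j$ multiplies the $\cH^u$ measure of subsets of $\Gamma_j$ by at least $e^{(\lambda_1+\lambda_2-\omega)j}$. Also,
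\[
D(\phi_j(y))\le e^{(\lambda_1+\omega)j}D(y),\qquad y\in\Gamma_j.
\]
If the right-hand side is at least $r$, this holds because $q\in\cB$. Otherwise, by (3), the orbit of the point of $\cB$ nearest to $y$ stays in $B(q,2r)$ up to time $j$ and ends within that distance of $\phi_j(y)$. Altogether,
\[
\cH^u(\Gamma\cap\{D\le\delta\})\le\sum_{j\ge j_0}e^{-(\lambda_1+\lambda_2-\omega)j}\,Ce^{(\lambda_1+\omega)j}\delta=C\delta\sum_{j\ge j_0}e^{-\lambda_2j/2}\le C\delta.
\]
So $(q,E^u)$ is good, and the induction is complete.
\end{proof}

\end{document}
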